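# The Differential Operators of the Matrix Spherical Functions Associated to the Spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** The irreducible spherical functions of a fixed $K$-type of $(G,K)=(\mathrm{SO}(n+1),\mathrm{SO}(n))$ give a sequence of matrix polynomials orthogonal with respect to a weight $W$. Zurrián's thesis exhibits two symmetric differential operators for $W$ when $n=3$, and one for the fundamental types of size two. We determine all the symmetric differential operators, of any order, for every $n\ge3$ and every $K$-type. Each of them is a noncommutative polynomial in the variable $x$, a hypergeometric operator $D$ and a first order operator $E$. The last one is needed exactly when $n$ is odd and the highest weight has no zero entry. We then describe the algebra $\mathcal D(W)$ of operators having the orthogonal polynomials as eigenfunctions, and count its elements of each order. Finally, we apply the first result to the real projective spaces.

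## 1. Introduction

Since the work of Cartan and Weyl, the Gegenbauer polynomials have been understood as the zonal spherical functions of the spheres. Their differential equation comes from the Casimir operator, and their recurrence relation from a tensor product. The matrix valued spherical functions of [T77] extend this picture to any $K$-type. Starting with [GPT02], they provided the first answers to the question of Durán [D97] about matrix weights with a symmetric differential operator of second order.

For the spheres, Zurrián [Z13] obtains such weights in two situations (see also [PTZ14, TZ14]). For $n=3$ and any $K$-type he finds symmetric operators $\widetilde D$ and $\widetilde E$ of orders two and one. For any $n$ and the fundamental types of size two he finds one of order two. The case $n=3$ was treated independently in [KvPR12]. The weight and a second order operator were later constructed for all $K$-types in [HvP16, vPR14].

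It is natural to ask for all the operators. Two algebras are involved. The *Fourier algebra* $\mathcal F(W)$ of Casper and Yakimov [CY22] consists of the differential operators that act on the orthogonal polynomials as difference operators in the degree. Its subalgebra $\mathcal D(W)$, studied in [GT07], consists of those having the polynomials as eigenfunctions. The algebra $\mathcal D(W)$ was computed in [Z17] for the fundamental $2\times2$ weights, and a general structure theory is given in [CY22]. We know of no published determination of either algebra for a general $K$-type. The relation between $W$ and the operators that come from the group is raised as an open point in [vPR14].

Let $\mu$ be the highest weight of the $K$-type and let $r=\lfloor (n-1)/2\rfloor$. Let $D$ be the radial part of the Casimir operator. For odd $n$ let $E$ be the radial part of the Pfaffian, and for even $n$ put $E=0$. Both are written explicitly in Proposition 3.2. One has $E\ne0$ exactly when $n$ is odd and $\mu_r\neq0$.

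**Main Theorem.** *For every $n\ge3$ and every $K$-type, $\mathcal F(W)$ is generated by $x$, $D$ and $E$. In particular, every symmetric differential operator with polynomial coefficients is a noncommutative polynomial in $x$, $D$ and $E$. If $E\neq0$, it cannot be omitted.*

For $n=3$ and the type of dimension $\ell+1$ one has $\widetilde D=1+D+2E$ and $\widetilde E=E-\ell(\ell+2)/4$. Thus the two operators of [Z13], together with $x$, generate all the others.

In Section 2 we write the recurrence relation, and in Section 3 we study the operators that come from the center of the enveloping algebra. In Section 4 we study the algebra generated by $x$ and $D$. The Main Theorem is proved in Section 5. In Section 6 we describe $\mathcal D(W)$ by explicit interpolation conditions and compute its center and its dimension in each order. Section 7 treats the real projective spaces, for the $\mathrm O(n)$-types that remain irreducible under $\mathrm{SO}(n)$. We do not treat the other $\mathrm O(n)$-types, and we do not give defining relations among the generators.

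Several ideas are borrowed. The proof of Proposition 2.1 follows the method of characteristic identities [G78]. Iterated commutators with $x$ go back to [DG86]. The cancellation in Proposition 4.1 is the one behind the difference operator representations of Yangians [GKLO05]. Working with difference operators that preserve a ring of symmetric polynomials is the viewpoint of Galois orders [FO10]. A scalar model for the Main Theorem is the generation theorem of [LS95].

## 2. Preliminaries

### 2.1 The Groups $G$ and $K$

Fix $\pi\in\hat K$ with highest weight $\mu$, and put
$$m_j=|\mu_j|+\tfrac n2-j\quad(1\le j\le\lfloor n/2\rfloor),\qquad M(u)=\prod_{j=1}^{\lfloor n/2\rfloor}(u^2-m_j^2).$$
We label the representation of $G$ with highest weight $(\lambda_0,\dots,\lambda_r)$ by $l=(l_0,\dots,l_r)$, where $l_i=\lambda_i+\frac{n-1}2-i$, and call it $\tau_l$. For $1\le i\le r$ let
$$I_i=\{c\in\tfrac{n-1}2+\mathbb Z:\ m_{i+1}<c<m_i\},$$
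where $m_{r+1}$ means $-m_r$ if $n$ is odd. Let $I_i^0$ and $I_i^1$ be the sets of nonnegative and of positive elements of $I_i$. They differ from $I_i$ only when $n$ is odd and $i=r$. Put $I=I_1\times\dots\times I_r$, $N=|I|$ and $s_0=m_1+\frac12$.

By the branching rule, $\tau_l$ contains $\pi$, and then only once, exactly when $l$ belongs to
$$L=\{(s,k):\ s\in s_0+\mathbb N_0,\ k\in I\}.$$
The irreducible spherical functions of type $\pi$ are the compressions $\Phi_l$ of these $\tau_l$ to $V_\pi$. We call $\mathcal E$ their linear span, and we put $x(g)=g_{n+1,n+1}$.

For odd $n$, conjugation by $\mathrm{diag}(1,\dots,1,-1)$ fixes $x$ and every element of $K$. It induces an involution $J\Phi_l=\Phi_{\bar l}$, where $\bar l=(l_0,\dots,l_{r-1},-l_r)$. For even $n$ we put $\bar l=l$ and $J=1$.

### 2.2 The Recurrence Relation

Let $\varepsilon_0,\dots,\varepsilon_r$ be the standard basis of $\mathbb C^{r+1}$. A *move* is a vector $\alpha=\pm\varepsilon_i$. Given $l$ and $\alpha$ we write
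$$y=\langle l,\alpha\rangle,\qquad C_l(z)=\prod_{j=0}^r(z^2-l_j^2),\qquad R_\alpha(z)=\frac{C_l(z)}{z^2-y^2}.$$
Let $p(y)=\frac12M(y+\frac12)$ for odd $n$. For even $n$ let $p(y)=M(y+\frac12)/(y(2y+1))$, taken in lowest terms.

The coefficients below are squares of classical reduced Wigner coefficients. We include a proof to fix the normalizations.

**Proposition 2.1.** *For $l\in L$ we have*
$$x\,\Phi_l=\sum_\alpha c_\alpha(l)\,\Phi_{l+\alpha}+c_0(l)\,\Phi_l,\qquad c_\alpha(l)=\frac{p(y)}{R_\alpha(y)}.\tag{1}$$
*Here $c_\alpha(l)>0$ if $l+\alpha\in L$, $c_\alpha(l)=0$ otherwise, and the coefficients add up to $1$. Moreover,*
$$\rho_l(u):=\sum_\alpha\frac{c_\alpha(l)}{u-y-\frac12}+\frac{c_0(l)}u=\frac{(2u-1)\,p(u-\frac12)}{C_l(u-\frac12)}.\tag{2}$$

*Proof.* Let $H=\mathrm{Hom}_K(V_\pi,\tau_l\otimes\mathbb C^{n+1})$. Let $h\in H$ be the unit vector $v\mapsto v\otimes o$, where $o$ is the north pole. The tensor product is multiplicity free, so $H$ is an orthogonal sum of lines, one for each constituent containing $\pi$. These constituents are the $\tau_{l+\alpha}$ with $l+\alpha\in L$, and $\tau_l$ itself if $n$ is even and $\lambda_r\ne0$. Hence $x\Phi_l$ has an expansion as in (1), whose coefficients are the squared lengths of the components of $h$.

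Let $I_{ab}$ be the usual basis of $\mathfrak{so}(n+1)$ and let $F=\frac n2-\sum_{a>b}\dot\tau_l(I_{ab})\otimes I_{ab}$. Comparing Casimir eigenvalues, we see that $F$ acts on these lines by $y+\frac12$ and $0$ respectively. Thus $\rho_l(u)=\langle(u-F)^{-1}h,h\rangle$.

The space $h^\perp$ is also a sum of lines, one for each $K$-type $\pi'\subset\tau_l$ with $\pi\subset\pi'\otimes\mathbb C^n$. The terms of $F$ with $a=n+1$ interchange $\tau_l\otimes o$ and $\tau_l\otimes\mathbb C^n$. So the compression of $F$ to $h^\perp$ is diagonal, and its entries follow from the Casimir eigenvalues of $K$. They are $\pm m_j$ when $\pi'$ is obtained by changing $\mu_j$ by one, and $\frac12$ when $\pi'=\pi$ (this needs $n$ odd and $\mu_r\neq0$).

By Cramer's rule, $\rho_l$ is the characteristic polynomial of this compression divided by that of $F$. If all the candidate constituents are present, this quotient is the right side of (2). Otherwise the missing factors cancel in pairs. Indeed, $l+\alpha\notin L$ exactly when $y+\frac12=\pm m_j$ for some $j$, and this is exactly when the $K$-type with entry $\pm m_j$ is absent from $\tau_l$. If $\lambda_r$ and the last entry of $\mu$ both vanish, two equal factors are missing from both the numerator and the denominator: $u-\frac12$ for odd $n$, and $u$ for even $n$.

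Taking residues in (2) gives $c_\alpha$. If $l_r=0$, the moves $\pm\varepsilon_r$ share a pole, and their coefficients are equal because $J$ commutes with $x$. ∎

### 2.3 Matrix Orthogonal Polynomials

By (1) and induction on $w$, the functions $x^j\Phi_{(s_0,k)}$ with $j\le w$ form a basis of the span of the $\Phi_{(s,k)}$ with $s\le s_0+w$. We therefore identify $\mathcal E$ with $\mathbb C[x]^N$, and $\Phi_{(s_0,k)}$ with the basis vector $v_k$. For $l=(s_0+w,k)$, the leading term of $\Phi_l$ is
$$x^wv_k/\gamma_l,\qquad \gamma_l=\prod_{j=0}^{w-1}c_{\varepsilon_0}(s_0+j,k).$$
The matrices $P_w$ with columns $\Phi_{(s_0+w,k)}$ are the polynomials of [Z13, HvP16]. By Schur's relations, their columns are orthogonal with respect to the weight
$$W(x)_{kk'}=(1-x^2)^{\frac n2-1}\operatorname{tr}\big(\Phi_{(s_0,k)}^*\Phi_{(s_0,k')}\big),\qquad -1<x<1.$$
This weight is invertible on the whole open interval [vPR14, Corollary 3.4].

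Let $\mathbf D$ be the algebra of $N\times N$ differential operators with polynomial coefficients. A linear operator $X$ on $\mathcal E$ lies in $\mathbf D$ and has order at most $m$ exactly when $\operatorname{ad}(x)^{m+1}X=0$.

We write $X\Phi_l=\sum_{l'}X(l,l')\Phi_{l'}$, and call $X$ *banded* if $|l_0-l_0'|$ is bounded on its nonzero entries. Then $\mathcal F(W)$ is the set of banded elements of $\mathbf D$. The algebra $\mathcal D(W)$ is the set of elements of $\mathbf D$ whose entries vanish for $l_0\ne l_0'$.

We identify operators with their matrices and multiply them as matrices. This reverses the order of composition, which does not affect our statements. Functions on $L$ are regarded both as diagonal matrices and as linear forms on $\mathcal E$. Operators act on linear forms by $(Xf)(l)=\sum_{l'}X(l,l')f(l')$.

If $X\in\mathbf D$ has order $m$ and raises degrees by at most $j$, then $X(x^wv)=x^{w+j}t(w)v+\cdots$, where $t$ is a matrix polynomial of degree at most $m$. Hence
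$$X(l,l')=t(w)_{k'k}\,\gamma_{l'}/\gamma_l\qquad\text{for } l=(s_0+w,k),\ \ l'=(s_0+w+j,k').\tag{3}$$
The ratio $\gamma_{l'}/\gamma_l$ has a finite nonzero limit as $w\to\infty$, because $c_{\varepsilon_0}(s,k)\to\frac12$ and $c_{\varepsilon_0}(s,k')/c_{\varepsilon_0}(s,k)=1+O(s^{-2})$.

## 3. The Differential Operators $D$ and $E$

Let $\mathcal S$ be the ring of symmetric polynomials in $l_0^2,\dots,l_r^2$. It contains $\Omega=\sum l_i^2$ and the polynomials $C(c):l\mapsto C_l(c)$. Put
$$D=-\Omega,\qquad E=l_0l_1\cdots l_r\ \ (n\text{ odd}),\qquad E=0\ \ (n\text{ even}).$$
Let $\mathcal A$ be the algebra of functions on $L$ obtained by restricting $\mathcal S+E\mathcal S$. By Harish-Chandra's theorem, $\mathcal A$ is the image of the algebra $D(G)^G$ of bi-invariant differential operators. A differential operator on $G$ is killed by a power of $\operatorname{ad}x$, so $\mathcal A\subset\mathcal D(W)$. For $k\in I$ we put
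$$e_k=\prod_{i=1}^r\ \prod_{c\in I_i^0,\ c\ne|k_i|}C(c)\in\mathcal S.$$
On $L$, this function is nonzero exactly at the points $(s,k)$ and $\overline{(s,k)}$.

**Lemma 3.1.** *Let $X\in\mathcal D(W)$ be nonzero, with entries that are rational functions of $s$. Then the order of $X$ is the largest degree of these entries.*

*Proof.* Let $m$ be the order and $d$ the largest degree. Formula (3) gives $d\le m$.

By (1), for large $s$ the matrix of $x$ is half the sum of the two shifts $s\mapsto s\pm1$, plus a matrix whose entries are rational in $s$ of negative degree. So each commutator with $x$ lowers the degree of the entries by at least one, and the entries of $\operatorname{ad}(x)^mX$ have degree at most $d-m$. But $\operatorname{ad}(x)^mX$ is multiplication by a nonzero matrix polynomial. By (3), one of its entries does not tend to zero. Hence $d\ge m$. ∎

**Proposition 3.2.** *The operators $D$ and $E$ are symmetric with respect to $W$. Let $B_{k'k}$ be the coefficient of $\Phi_{(s_0,k')}$ in $x\Phi_{(s_0,k)}$, given by (1). For $X=D$ or $E$, let $\Lambda_w=\operatorname{diag}\big(X(s_0+w,k)\big)_{k\in I}$. Then $XP_w=P_w\Lambda_w$, and*
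$$X=a(x)\,\partial^2+\big(x(\Lambda_1-\Lambda_0)+\Lambda_0B-B\Lambda_1\big)\,\partial+\Lambda_0,$$
*where $a(x)=1-x^2$ for $D$ and $a(x)=0$ for $E$.*

*Proof.* Both operators have real eigenvalues on an orthogonal basis. Up to an additive constant, $D$ is $\sum I_{ab}^2$, whose double commutator with $x$ is $2\sum(I_{ab}x)^2=2(1-x^2)$. By Lemma 3.1, $E$ has order at most one. The lower coefficients are found by applying $X$ to $P_0=1$ and to $x-B$, which is $P_1$ times a diagonal matrix. ∎

**Proposition 3.3.** *A linear form on $\mathcal E$ belongs to $\mathcal A$ if and only if it vanishes on $(x-1)^m\mathcal E$ for some $m$. Consequently every $X\in\mathbf D$, acting on linear forms, maps $\mathcal A$ into $\mathcal A$.*

*Proof.* Let $\mathcal A_m$ be the space of forms vanishing on $(x-1)^m\mathcal E$. It has dimension $Nm$. Put $\mathcal A'=\bigcup_m\mathcal A_m$.

For $U\in D(G)$, the form $\Phi\mapsto\operatorname{tr}(U\Phi)(1)$ depends only on the $K$-average of $U$. By the theorem $D(G)^K=D(G)^G\otimes D(K)^K$ (see [K90]), these forms are exactly the elements of $\mathcal A$. By Leibniz's rule, $\mathcal A$ is stable under $x$. Since $x-1$ vanishes to second order at the identity, the form lies in $\mathcal A_m$ when $U$ has order less than $2m$. So $\mathcal A\subset\mathcal A'$.

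Consider the functions $e_k\Omega^j$ with $k_r\ge0$ and, for odd $n$, the functions $Ee_k\Omega^j$ with $k_r>0$. They are linearly independent, there are $N$ of them for each $j$, and they come from operators of order $2j+O(1)$. Hence $\dim(\mathcal A\cap\mathcal A_m)\ge Nm-O(1)$, and $\mathcal A'/\mathcal A$ is finite dimensional.

The operator $x-1$ is injective on $\mathcal E$, so it is surjective on $\mathcal A'$. It is therefore both surjective and nilpotent on $\mathcal A'/\mathcal A$, and this quotient is zero. The last assertion holds because an operator of order $j$ maps $(x-1)^{m+j}\mathcal E$ into $(x-1)^m\mathcal E$. ∎

## 4. The Algebra Generated by $x$ and $D$

Let $\mathcal B_0$ be the unital algebra generated by $x$ and $D$, and $\mathcal B$ the one generated by $x$, $D$ and $E$.

### 4.1 Sums over Paths

A *path* is a sequence $l^0,\dots,l^d$ in $L$ in which each step $\alpha_j=l^j-l^{j-1}$ is a move or zero. Its *weight* is $\prod_j x(l^{j-1},l^j)$. Put
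$$u_j=\tfrac12\big(\Omega(l^j)-\Omega(l^{j-1})\big),\qquad y_j=u_j-\tfrac12 .$$
For a zero step, $u_j=0$. For a move, $y_j=\langle l^{j-1},\alpha_j\rangle$ and $u_j\ne0$.

Given a function $\varphi$ on the paths of length $d$, let $\langle\varphi\rangle$ be the matrix whose $(l,l')$ entry is the sum of $\varphi$ times the weight over the paths from $l$ to $l'$. If $\varphi=f_0(l^0)\cdots f_d(l^d)$, then $\langle\varphi\rangle=f_0xf_1x\cdots xf_d$.

We shall use the monic polynomial
$$Q(u)=u^2(4u^2-1)\,p(u-\tfrac12)\,p(-u-\tfrac12).$$
It equals $M(u)^2$ for even $n$ and $u^2(u^2-\frac14)M(u)^2$ for odd $n$.

**Proposition 4.1.** *Every element of $\mathcal S$ acts as an element of $\mathcal B_0$.*

*Proof.* For $j\ge1$ take $d=2$ and $\varphi=(u_2-u_1-1)(-u_1u_2)^j$, so that $\langle\varphi\rangle\in\mathcal B_0$. Paths with a zero step, and paths with two equal moves, contribute nothing.

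If two different coordinates move, the weight is a function symmetric in $y_1,y_2$ divided by $(y_1^2-y_2^2)(y_2^2-(y_1+1)^2)$. After multiplication by $\varphi$ it is antisymmetric. As $L$ is a product of intervals, both orders of the two moves are paths, and their contributions cancel.

Only the paths $l,l+\alpha,l$ remain. So $\langle\varphi\rangle$ is diagonal, with value
$$-\sum_{\alpha:\ l+\alpha\in L} u^{2j}(2u+1)\,c_\alpha(l)\,c_{-\alpha}(l+\alpha),\qquad u=y+\tfrac12 .\tag{4}$$
At these points $u$, formula (2) gives $\rho_l(-u)=-\frac{2u+1}{2u}c_{-\alpha}(l+\alpha)$. Hence (4) is the sum of all the finite residues of the odd function $u^{2j+1}\rho_l(u)\rho_l(-u)$. At infinity we have
$$-u^2\rho_l(u)\rho_l(-u)=\frac{Q(u)}{C_l(u-\frac12)\,C_l(u+\frac12)}=1+\sum_{j\ge1}h_j(l)\,u^{-2j}.$$
Therefore $\langle\varphi\rangle=-h_j$.

It follows that the coefficients of $C_l(u-\frac12)C_l(u+\frac12)$ lie in $\mathcal B_0$. Write $C_l(z)=\sum a_jz^{2r+2-2j}$. For $1\le j\le r+1$, the coefficient of $u^{4r+4-2j}$ in that product is $2a_j$ plus a polynomial in $a_1,\dots,a_{j-1}$. So all the $a_j$ lie in $\mathcal B_0$, and they generate $\mathcal S$. ∎

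Call $\varphi$ *admissible* if it is a polynomial in the values $g(l^j)$ with $g\in\mathcal S$. Then $\langle\varphi\rangle\in\mathcal B_0$. The polynomial $R_{\alpha_1}(z)$, taken at $l^0$, has admissible coefficients, because it is the quotient in the division of $C_{l^0}(z)$ by $z^2-y_1^2$.

**Lemma 4.2.** *Let $1\le i\le r$, and let $a_0,\dots,a_d$ be a walk in $I_i$ with steps $\pm1$ and $d\ge1$. Say that a path follows the walk if all its steps are $\pm\varepsilon_i$ and $y_j=a_{j-1}(a_j-a_{j-1})$ for all $j$. There is an admissible function $\psi$ with the following properties.*

*i) It vanishes on the paths that have a zero step or move two different coordinates.*

*ii) On a path that moves only the coordinate $i$, $\psi$ times the weight is $1/R_{\alpha_1}(a_0)$ if the path follows the walk, and $0$ otherwise.*

*iii) Only the paths that follow the walk contribute to $\big\langle\psi\prod_{c\in I_i^0}R_{\alpha_1}(c)\big\rangle$. Each contributes the same nonzero constant times $\prod_{c\in I_i^0,\ c\ne|a_0|}C_{l^0}(c)$.*

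*Proof.* Take $\psi=f(y_1,\dots,y_d)\prod_{j=1}^du_j\prod_{j=2}^dR_{\alpha_1}(y_j)$ with $f$ a polynomial. The first move in a second coordinate gives $R_{\alpha_1}(y_j)=0$, which proves i).

If only the coordinate $i$ moves, then $\psi$ times the weight is $f\prod_ju_jp(y_j)/R_{\alpha_1}(y_1)$. Only finitely many sequences $(y_j)$ occur, so $f$ can be chosen to give ii).

Finally, if $\alpha_1\ne\pm\varepsilon_i$, then $R_{\alpha_1}$ vanishes at $|l_i^0|\in I_i^0$. This gives iii). ∎

### 4.2 Modules over $\mathcal B_0$

Let $k^*=(\max I_1,\dots,\max I_r)$ and $e=e_{k^*}$. The next proposition will reduce the Main Theorem to a question about scalar difference operators.

**Proposition 4.3.** *Let $\mathcal M$ be a left or right $\mathcal B_0$-module in which every element is killed by a power of $e$. Then $\mathcal M=0$.*

*Proof.* Let $g\in\mathcal S$. Since $C_{l+\alpha}(z)=(z^2-(y+1)^2)R_\alpha(z)$, there is $g^\sharp\in\mathcal S[y]$ such that $g(l+\alpha)=g^\sharp(l,y)$ for all $l\in\mathbb C^{r+1}$ and all moves $\alpha$. For a polynomial $f$, consider
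$$\varphi=u_1u_2(u_2-u_1-1)\,R_{\alpha_1}(y_2)\,f(y_1)\,g(l^1).$$
Only the paths $l,l+\alpha,l$ contribute, each with $u^2(2u+1)p(y)p(-y-1)f(y)g(l+\alpha)/R_\alpha(y)$, where $u=y+\frac12$. Hence $\langle\varphi\rangle$ is the restriction to $L$ of
$$z_{f,g}(l)=\sum\operatorname{Res}_y\frac{Q(y+\frac12)\,f(y)\,g^\sharp(l,y)}{C_l(y)}\in\mathcal S,\tag{5}$$
the sum being over the roots of $C_l$. The moves that leave $L$ give residue zero, and a double root $y=0$ accounts for both moves $\pm\varepsilon_r$. By construction, $\langle\varphi\rangle$ is a finite sum $\sum_\nu b_\nu\,g\,b'_\nu$, where $b_\nu,b_\nu'\in\mathcal B_0$ do not depend on $g$.

Suppose that $\mathcal M\neq0$. Let $\Sigma\subset\mathbb C^{r+1}$ be the union of the zero sets of the ideals $\operatorname{Ann}_{\mathcal S}v$, $v\in\mathcal M$. It is nonempty, and $e$ vanishes on it. Define $\delta(\pm c)=k_i^*-c$ for $c\in I_i^0$, and $\delta=0$ at all other complex numbers. Put $\delta(l)=\sum_j\delta(l_j)$. Then $\delta>0$ on $\Sigma$.

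Choose $\xi\in\Sigma$ with $\delta(\xi)$ minimal, and $v\in\mathcal M$ whose annihilator vanishes at $\xi$. There is a move $\alpha$ such that $c=\langle\xi,\alpha\rangle$ belongs to $I_i^0\setminus\{k_i^*\}$ for some $i$. Then $\delta(\xi+\alpha)=\delta(\xi)-1$.

The set $\{l:\delta(l)\ge\delta(\xi)\}$ is a finite union of affine subspaces, invariant under signed permutations. So some $g\in\mathcal S$ vanishes on it and satisfies $g(\xi+\alpha)\ne0$. By the Nullstellensatz, each element of $\mathcal M$ is killed by a power of $g$. Thus for large $m$, $z_{f,g^m}$ kills $v$ for all $f$ of degree less than $2r+2$, and so $z_{f,g^m}(\xi)=0$.

By (5), $C_\xi(y)$ divides $Q(y+\frac12)g^\sharp(\xi,y)^m$. Since $c,c+1\in I_i$, we have $M(c+\frac12)\ne0$. If $c>0$, then $Q(c+\frac12)\neq0$. If $c=0$, then $Q(y+\frac12)$ has a simple zero at $c$, while $C_\xi$ has a multiple one. In both cases $g(\xi+\alpha)=g^\sharp(\xi,c)=0$, a contradiction. ∎

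**Corollary 4.4.** *The involution $J$ belongs to $\mathcal B_0$.*

*Proof.* We may assume that $n$ is odd and $a=\mu_r>0$. Apply Lemma 4.2 iii) to the walk $a,a-1,\dots,0,1,\dots,a$ in $I_r$. The paths that follow it go from $l_r=\pm a$ to $l_r=\pm a$, with all four choices of signs. Hence $(1+J)\prod_{c=0}^{a-1}C(c)\in\mathcal B_0$, and so $eJ\in\mathcal B_0$. As $J$ commutes with $\mathcal B_0$, the module $(\mathcal B_0+J\mathcal B_0)/\mathcal B_0$ is killed by $e$. By Proposition 4.3 it is zero. ∎

## 5. The Symmetric Operators

Put $\Pi_\sigma=\frac12(1+(-1)^\sigma J)\in\mathcal B_0$ for $\sigma=0,1$. We pass to the basis
$$\Phi^0_l=\tfrac12(\Phi_l+\Phi_{\bar l})\quad(l_r\ge0),\qquad\quad \Phi^1_l=\frac{\Phi_l-\Phi_{\bar l}}{2E(l)}\quad(l_r>0),$$
where the second family is present only if $E\ne0$. If $f^0,f^1\in\mathcal S$, the form $f^0+Ef^1$ takes the value $f^\sigma(l)$ on $\Phi_l^\sigma$.

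**Lemma 5.1.** *If $X\in\mathcal F(W)$ commutes with $J$, then $e^mXe^m\in\mathcal B_0$ for some $m$.*

*Proof.* We have $eXe=\sum_\sigma\Pi_\sigma eXe$. So we may fix $\sigma$, write $\phi_s=\Phi^\sigma_{(s,k^*)}$, and assume that
$$X\phi_s=\sum_jX_j(s)\,\phi_{s+j}$$
and that $X$ kills all the other basis vectors. We use induction on an integer $d\ge0$ such that $X_j=0$ for $j>d$.

Let $d>0$. The operator $Y=\Pi_\sigma e\,x^de\in\mathcal B_0$ has the same form as $X$. The leading coefficients of the $\phi_s$ are multiples of one vector, so the comparison of leading terms that gave (3) shows that $(eXe)_d=t(s)Y_d$ for a polynomial $t$. A commutator with $\Omega$ multiplies $Y_d$ by $\pm(2ds+d^2)$. Hence some linear combination $Y'\in\mathcal B_0$ of the operators $\operatorname{ad}(\Omega)^jY$ satisfies $Y'_d=(eXe)_d$. The induction hypothesis applies to $eXe-Y'$.

Let $d=0$. The functions $s\mapsto f(\phi_s)$ with $f\in\mathcal A$ are exactly the even polynomials. By Proposition 3.3, for every even polynomial $f$ the sum $\sum_jX_j(s)f(s+j)$ agrees for large $s$ with an even polynomial. Taking $f=1,s^2,s^4,\dots$ gives a Vandermonde system with nodes $(s+j)^2$. It shows that the $X_j$ agree for large $s$ with rational functions, and that these satisfy $X_j(s)=X_{-j}(-s)$.

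So for large $s$ we have $X_j(s)=0$ if $j\neq0$, and $X_0(s)=g(s,k^*)$ for some $g\in\mathcal S$. Then $eX-\Pi_\sigma eg$ is a differential operator of finite rank. Its leading coefficient is a multiple of an iterated commutator with $x$, so it also has finite rank and must vanish. Thus $eX=\Pi_\sigma eg\in\mathcal B_0$. ∎

**Theorem 5.2.** *For every $n\ge3$ and every $K$-type, the following coincide:*

*i) the algebra $\mathcal B$ generated by $x$, $D$ and $E$;*

*ii) the linear span of the symmetric operators in $\mathbf D$;*

*iii) the Fourier algebra $\mathcal F(W)$.*

*Moreover, $x$ and $D$ generate the commutant of $J$ in $\mathcal F(W)$. This is all of $\mathcal F(W)$ if and only if $E=0$.*

*Proof.* The generators of $\mathcal B$ are symmetric, so $\mathcal B$ is closed under adjoints and is spanned by symmetric operators. An element of $\mathbf D$ raises degrees by a bounded amount. If it is symmetric, orthogonality shows that it is banded. It remains to prove that $\mathcal F(W)\subset\mathcal B$.

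Let $\mathcal C$ be the commutant of $J$ in $\mathcal F(W)$, and consider the $\mathcal B_0$-bimodule $\mathcal M=\mathcal C/\mathcal B_0$. The elements killed on the right by a power of $e$ form a left submodule $\mathcal M'$. By Lemma 5.1, each element of $\mathcal M/\mathcal M'$ is killed on the left by a power of $e$. Proposition 4.3 for left modules gives $\mathcal M=\mathcal M'$. The same proposition for right modules then gives $\mathcal M=0$. Thus $\mathcal C=\mathcal B_0$. If $E=0$, then $J=1$ and we are done.

Let $E\neq0$. Then $E$ anticommutes with $J$, so $E\notin\mathcal B_0$. Write $X\in\mathcal F(W)$ as $X_++X_-$, with $JX_\pm=\pm X_\pm J$. Both $X_+$ and $EX_-$ lie in $\mathcal C=\mathcal B_0$. Since $C(0)=\pm E^2$ is one of the factors of $e$, we get $eX\in\mathcal B$. So $e$ kills the left module $\mathcal F(W)/\mathcal B$, which is zero by Proposition 4.3. ∎

## 6. The Algebra $\mathcal D(W)$

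### 6.1 An Interpolation Lemma

We write $k[i,c]$ for the result of replacing the $i$-th entry of $k$ by $c$. Let $Y_1,\dots,Y_b\subset\mathbb C$ be disjoint finite sets. A family of polynomials $(f_k(t))$, indexed by $k\in Y_1\times\dots\times Y_b$, is *compatible* if
$$f_k(c)=f_{k[i,c]}(k_i)\qquad\text{for all } k,\ i\text{ and } c\in Y_i.$$

**Lemma 6.1.** *The compatible families of degree at most $d$ are the families $g(t,k_1,\dots,k_b)$, with $g$ symmetric and of degree at most $d$ in each variable. If $n_d$ is their dimension, then*
$$\sum_{d\ge0}(n_d-n_{d-1})z^d=\frac1{1-z}\prod_{i=1}^b\frac{1-z^{|Y_i|}}{1-z}.$$

*Proof.* We use induction on $\sum|Y_i|$. The statement is clear if $b=0$ or some $Y_i$ is empty. Otherwise fix $c\in Y_b$.

The members of a compatible family with $k_b=c$ form a compatible family for $Y_1,\dots,Y_{b-1}$. By induction it comes from a symmetric polynomial in $b$ variables. Every such polynomial is the specialization at $c$ of one in $b+1$ variables with the same bound $d$, because the bound means total degree at most $d$ in the elementary symmetric functions.

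After a subtraction we may therefore assume that $f_k=0$ when $k_b=c$. Then $f_k(c)=0$ for all $k$. Dividing by $(t-c)\prod_i(k_i-c)$ gives a compatible family of degree at most $d-1$ for $Y_1,\dots,Y_b\setminus\{c\}$, and every such family arises in this way. This proves the first assertion and gives
$$n_d(Y_1,\dots,Y_b)=n_d(Y_1,\dots,Y_{b-1})+n_{d-1}(Y_1,\dots,Y_b\setminus\{c\}).$$
The formula follows. ∎

### 6.2 The Eigenvalues

Let $\mathcal K$ be the set of pairs $\kappa=(k,\sigma)$ with $k\in I_1^\sigma\times\dots\times I_r^\sigma$, where $\sigma=1$ is allowed only if $E\ne0$. It has $N$ elements. We write $\kappa_i=k_i$, $\sigma(\kappa)=\sigma$, $\kappa[i,c]=(k[i,c],\sigma)$ and $\Phi_{s,\kappa}=\Phi^\sigma_{(s,k)}$.

**Theorem 6.2.** *The algebra $\mathcal D(W)$ consists exactly of the operators*
$$X\Phi_{s,\kappa}=\sum_{\eta\in\mathcal K}\Lambda_{\kappa\eta}(s^2)\,\Phi_{s,\eta},$$
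*where $\Lambda(t)$ is a matrix polynomial such that, whenever $c\neq\kappa_i$ and $\kappa[i,c]\in\mathcal K$,*
$$\Lambda_{\kappa\eta}(c^2)=\begin{cases}\Lambda_{\kappa[i,c],\,\eta[i,c]}(\kappa_i^2)&\text{if }\eta_i=\kappa_i\text{ and }\eta[i,c]\in\mathcal K,\\ 0&\text{otherwise.}\end{cases}\tag{6}$$
*The order of $X$ is the maximum of $2\deg\Lambda_{\kappa\eta}+\sigma(\kappa)-\sigma(\eta)$ over the nonzero entries.*

*Proof. Necessity.* For $f=f^0+Ef^1\in\mathcal A$ write $f(\Phi_{s,\kappa})=f_\kappa(s^2)$. The number $f_\kappa(t)$ depends only on $\sigma(\kappa)$ and on the multiset $\{t,\kappa_1^2,\dots,\kappa_r^2\}$. We call this pair of data the *point* $(t,\kappa)$. Elements of $\mathcal A$ take arbitrary values at finitely many distinct points.

Let $X\in\mathcal D(W)$, and let $\Lambda$ be its matrix in the basis $\Phi_{s,\kappa}$. By Proposition 3.3, $Xf\in\mathcal A$, and $(Xf)_\kappa=\sum_\eta\Lambda_{\kappa\eta}f_\eta$. For each $t_0\in\mathbb C$ the points $(t_0,\eta)$ are distinct. So there are $N$ elements $f$ whose matrix $(f_\eta(t))$ is invertible at $t_0$. Hence $\Lambda$ is a rational function of $t=s^2$ that is regular at every $t_0$, that is, a polynomial.

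The points $(c^2,\kappa)$ and $(\kappa_i^2,\kappa[i,c])$ coincide. Evaluating $Xf$ there gives
$$\sum_\eta\Lambda_{\kappa\eta}(c^2)f_\eta(c^2)=\sum_{\eta'}\Lambda_{\kappa[i,c],\eta'}(\kappa_i^2)f_{\eta'}(\kappa_i^2).$$
The points $(c^2,\eta)$ and $(\kappa_i^2,\eta')$ coincide exactly when $\eta_i=\kappa_i$ and $\eta'=\eta[i,c]$. This proves (6).

*Sufficiency.* The *pattern* of a pair $(\kappa,\eta)$ consists of $\sigma=\sigma(\kappa)$, $\sigma'=\sigma(\eta)$, the set $T=\{i:\kappa_i\ne\eta_i\}$, and the values $\kappa_i,\eta_i$ for $i\in T$. The conditions (6) only relate entries with the same pattern, so we may assume that $\Lambda$ is supported on one pattern. Put
$$V=\bigcup_{i\in T}\big(I_i^\sigma\setminus\{\kappa_i\}\big)\ \cup\ \bigcup_{i\notin T}\big(I_i^\sigma\setminus I_i^{\sigma'}\big),\qquad C_V=\prod_{c\in V}C(c).$$
Then (6) says that the entries vanish at $c^2$ for $c\in V$, and that they form a compatible family for the sets $Y_i=\{c^2:c\in I_i^\sigma\cap I_i^{\sigma'}\}$, $i\notin T$.

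The family $C_V(s,\kappa)$ is compatible. Its members are nonzero multiples of $\prod_{c\in V}(t-c^2)$, which has no zero in the sets $Y_i$. Dividing by it and using Lemma 6.1, we see that the solutions of (6) are
$$\Lambda_{\kappa\eta}(s^2)=(g\,C_V)(s,\kappa),\qquad g\in\mathcal S.\tag{7}$$
So it suffices to find an element of $\mathcal B$, supported on the pattern, whose entries are a nonzero constant times $C_V$. We begin with three basic cases.

(a) If $T=\emptyset$, take $\Pi_\sigma$ when $\sigma=\sigma'$, and $\Pi_\sigma E$ otherwise. This works because $E\Phi_l^1=\Phi_l^0$ and $E\Phi^0_l=\pm C_l(0)\Phi_l^1$.

(b) Let $T=\{i\}$ and $\sigma=\sigma'$, with $i<r$ or $n$ even. Take $\Pi_\sigma$ times the operator of Lemma 4.2 iii) for the monotone walk from $\kappa_i$ to $\eta_i$. Here $I_i$ consists of positive numbers, so the $i$-th coordinate of a path that follows the walk is the walk itself. Passing to the basis $\Phi^1_l$ only multiplies the entries by $\eta_i/\kappa_i$.

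(c) Let $T=\{r\}$ with $n$ odd. Let $\psi$ be given by Lemma 4.2 for the monotone walk from $\kappa_r$ to $\eta_r$. Take $\Pi_\sigma\langle\varphi\rangle\Pi_{\sigma'}\in\mathcal B$, where
$$\varphi=\psi\cdot\big(E(l^1)-E(l^0)\big)^{2-\sigma-\sigma'}\prod_{c\in I_r^1}R_{\alpha_1}(c).$$
A path that moves another coordinate contributes only if $l_r=0$ and $\sigma=\sigma'=1$, and then $\Pi_1$ removes it. There remain the walk and its mirror image. On them $E(l^1)-E(l^0)$ takes the two opposite values $\pm\nu$, where $\nu=l_0\cdots l_{r-1}$. The change of basis contributes a constant times $\nu^{\sigma'-\sigma}$. So the entry is a nonzero constant times
$$\nu^{2-2\sigma}\prod_{c\in I_r^1}R_{\varepsilon_r}(c)\Big/R_{\varepsilon_r}(\kappa_r).$$
Since $R_{\varepsilon_r}(0)=\pm\nu^2$, this is a nonzero constant times $C_V$.

For a general pattern, multiply one operator of type (b) or (c) for each $i\in T$, and one of type (a) if $r\notin T$. Changing the $i$-th coordinate from $\kappa_i$ to $\eta_i$ multiplies $C(c)$ by a nonzero constant when $c\in I_j^0$ with $j\neq i$. So the product has the required entries.

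*The order.* The vectors $E(l)^\sigma\Phi^\sigma_l$ are obtained from the $\Phi_l$ by a change of basis independent of $s$. The formula for the order now follows from Lemma 3.1. ∎

### 6.3 Consequences

Put $[m]=1+q^2+\dots+q^{2m-2}$ and $\vartheta_m=[m]+m(m-1)q^{2m-2}$, with $[0]=\vartheta_0=0$. Let $\mathcal D_j$ be the space of elements of $\mathcal D(W)$ of order at most $j$.

**Corollary 6.3.** *i) We have*
$$\sum_{j\ge0}\dim(\mathcal D_j/\mathcal D_{j-1})\,q^j=\frac{\theta_1\cdots\theta_r}{1-q^2},$$
*where $\theta_i=\vartheta_{\mu_i-|\mu_{i+1}|+1}$, except that for odd $n$, with $a=\mu_r$,*
$$\theta_r=\vartheta_{a+1}+\vartheta_a+2q[a]+2a^2q^{2a-1}.$$

*ii) The algebra $\mathcal D(W)$ contains an operator of first order, or of any odd order, if and only if $n$ is odd and $\mu_r\ne0$.*

*iii) The operators in $\mathbf D$ having every $\Phi_l$ as an eigenfunction are exactly those that come from $D(G)^G$.*

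*iv) The center of $\mathcal D(W)$ is given by the scalar matrices $\Lambda=f(t)$, with $f$ a polynomial constant on each set $\{c^2:c\in I_i\}$. The algebra is commutative only if $N=1$.*

*Proof.* By (7) and Lemma 6.1, a pattern contributes
$$\frac{q^{2|V|+\sigma-\sigma'}}{1-q^2}\prod_{i\notin T}\big[\,|Y_i|\,\big].$$
Adding over the patterns gives i), and ii) follows. A diagonal operator sends the form $1\in\mathcal A$ to its eigenvalue function, so iii) follows from Proposition 3.3.

For iv), every matrix polynomial divisible by $\prod_i\prod_{c\in I_i^0}(t-c^2)$ satisfies (6). Hence the algebra is noncommutative for $N>1$, and central elements are scalar. For scalar matrices, (6) is the stated condition. ∎

For the fundamental types of size two the series is $(1+3q^2)/(1-q^2)$, in agreement with [Z17]. For $n=3$ and the type of dimension $\ell+1\ge5$, the operators $\widetilde D$, $\widetilde E$ and $J$ generate only the part with $T=\emptyset$. The first operators outside that part have order $\ell-2$.

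## 7. The Real Projective Spaces

Assume that $n$ is odd or that the last entry of $\mu$ is zero. Then $\pi$ extends to two $\mathrm O(n)$-types, and $c_0=0$ in (1). Hence the unitary involution $\iota\Phi_l=(-1)^{\sum\lambda_i}\Phi_l$ anticommutes with $x$. It has the form $P(x)\mapsto\Theta P(-x)$, with $\Theta$ a diagonal matrix of signs, and $W(-x)=\Theta W(x)\Theta$. Its eigenspaces $\mathcal E^\pm$ are free $\mathbb C[x^2]$-modules of rank $N$.

By [Z13, Chapter 4], the irreducible spherical functions of $(\mathrm{SO}(n+1),\mathrm O(n))$ of these two types are the $\Phi_l$. The type is determined by the sign of $\Phi_l(a)$, where $a\in\mathrm O(n)\setminus\mathrm{SO}(n)$ is fixed. As $x(a)=-1$ and (1) is a convex combination, every move changes this sign. So the two types correspond to $\mathcal E^+$ and $\mathcal E^-$.

**Theorem 7.1.** *Every symmetric differential operator on $\mathcal E^\pm$, with polynomial coefficients in the variable $x^2$, is the restriction of a polynomial in $x$, $D$ and $E$ whose monomials have even degree in $x$.*

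*Proof.* We treat $\mathcal E^+$; the other case is identical. Written in the variable $x$, the operator is a differential operator $X$ with coefficients in $\mathbb C[x,x^{-1}]$ that commutes with $\iota$. Testing on elements that vanish to high order at $0$ and $\pm1$ shows that $X$ is formally symmetric.

Consider the form $\beta(P,P')=\operatorname{Res}_{x=0}(P')^*WP$. Formal symmetry gives $\beta(XP,P')=\beta(P,XP')$. Also, $\beta$ vanishes when both arguments have the same parity under $\iota$. For $P\in\mathcal E^-$ it follows that $\beta(XP,P')=0$ for all $P'\in\mathcal E$. Since $W(0)$ is invertible, $XP$ has no pole. So $X$ preserves $\mathcal E$, and $X\in\mathbf D$.

Integration by parts gives $\langle XP,P'\rangle-\langle P,XP'\rangle=b(P,P')+b(\iota P,\iota P')$, where the boundary term $b$ depends on finitely many derivatives at $x=1$. Thus $b$ vanishes on $\mathcal E^+\times\mathcal E^+$. Those derivatives can be prescribed freely in $\mathcal E^+$, so $b=0$ and $X$ is symmetric on $\mathcal E$.

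By Theorem 5.2, $X$ is a polynomial in $x$, $D$ and $E$. Averaging this expression under conjugation by $\iota$ removes the monomials of odd degree in $x$. ∎

## References

[CY22] W. R. Casper and M. Yakimov, The matrix Bochner problem, *Amer. J. Math.* 144 (2022).

[D97] A. J. Durán, Matrix inner product having a matrix symmetric second order differential operator, *Rocky Mountain J. Math.* 27 (1997).

[DG86] J. J. Duistermaat and F. A. Grünbaum, Differential equations in the spectral parameter, *Comm. Math. Phys.* 103 (1986).

[FO10] V. Futorny and S. Ovsienko, Galois orders in skew monoid rings, *J. Algebra* 324 (2010).

[G78] M. D. Gould, The characteristic identities and reduced matrix elements of the unitary and orthogonal groups, *J. Austral. Math. Soc. Ser. B* 20 (1978).

[GKLO05] A. Gerasimov, S. Kharchev, D. Lebedev and S. Oblezin, On a class of representations of the Yangian and moduli space of monopoles, *Comm. Math. Phys.* 260 (2005).

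[GPT02] F. A. Grünbaum, I. Pacharoni and J. Tirao, Matrix valued spherical functions associated to the complex projective plane, *J. Funct. Anal.* 188 (2002).

[GT07] F. A. Grünbaum and J. Tirao, The algebra of differential operators associated to a weight matrix, *Integral Equations Operator Theory* 58 (2007).

[HvP16] G. Heckman and M. van Pruijssen, Matrix valued orthogonal polynomials for Gelfand pairs of rank one, *Tohoku Math. J.* 68 (2016).

[K90] F. Knop, Der Zentralisator einer Liealgebra in einer einhüllenden Algebra, *J. Reine Angew. Math.* 406 (1990).

[KvPR12] E. Koelink, M. van Pruijssen and P. Román, Matrix-valued orthogonal polynomials related to $(\mathrm{SU}(2)\times\mathrm{SU}(2),\mathrm{diag})$, *Int. Math. Res. Not.* (2012).

[LS95] T. Levasseur and J. T. Stafford, Invariant differential operators and an homomorphism of Harish-Chandra, *J. Amer. Math. Soc.* 8 (1995).

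[PTZ14] I. Pacharoni, J. Tirao and I. Zurrián, Spherical functions associated with the three-dimensional sphere, *Ann. Mat. Pura Appl.* 193 (2014).

[T77] J. Tirao, Spherical functions, *Rev. Un. Mat. Argentina* 28 (1977).

[TZ14] J. Tirao and I. Zurrián, Spherical functions of fundamental $K$-types associated with the $n$-dimensional sphere, *SIGMA* 10 (2014), 071.

[vPR14] M. van Pruijssen and P. Román, Matrix valued classical pairs related to compact Gelfand pairs of rank one, *SIGMA* 10 (2014), 113.

[Z13] I. Zurrián, *Funciones esféricas matriciales asociadas a las esferas y a los espacios proyectivos reales*, doctoral thesis, Universidad Nacional de Córdoba, 2013.

[Z17] I. Zurrián, The algebra of differential operators for a matrix weight: an ultraspherical example, *Int. Math. Res. Not.* (2017).
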